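# From the torus to all aspherical presentations in homotopy type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sojakova proved that the higher inductive torus is equivalent to $S^1\times S^1$. Equivalently, the untruncated higher inductive type of the presentation $\langle p,q\mid pqp^{-1}q^{-1}\rangle$ is the classifying type of the group it presents. We determine exactly which finite or countable presentations have this property: those whose Fox matrix is injective. We prove the analogous criterion for finite complexes of every dimension whose fundamental group has decidable equality. The proofs use no choice, excluded middle, or Whitehead principle.

## 1. Introduction

We work in the type theory of [HoTT], with univalence and higher inductive types and no further axioms. A set is *listed* if it comes with an equivalence to a decidable subset of $\mathbb N$. Finite sets always come with a numbering.

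A *presentation* $P=\langle A\mid R\rangle$ consists of listed sets $A,R$ and, for each $r:R$, a word $w(r)$ in the letters $a^{\pm1}$. Let $G$ be the presented group. Let $BG$ be the pointed connected 1-type with fundamental group $G$. Let $X_P$ be the higher inductive type with constructors
$$*:X_P,\qquad a:*=*\quad(a:A),\qquad r:w(r)=\mathrm{refl}\quad(r:R).$$
It has **no truncation constructor**. As usual, we encode the 2-path constructors by a pushout.

For $P=\langle p,q\mid pqp^{-1}q^{-1}\rangle$ we have $X_P\simeq T^2$ and $BG\simeq S^1\times S^1$. So the main theorem of [So] says that $X_P\simeq BG$ for this one presentation.

### Previous results

* Sojakova [So] and Licata–Brunerie [LB] proved the torus theorem.
* Champin, Mimram and Oleon [CMO] showed that the 1-*truncation* of $X_P$ is always $BG$. They also studied Cayley complexes in type theory.
* Kraus and von Raumer [KvR] used rewriting to prove that $\pi_2$ vanishes for certain higher inductive types. This stops short of showing that they are 1-types.
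* The strongest general result I know is Wärn's [Wä]: a pushout of 1-types along 0-truncated maps is a 1-type. It applies to presentations assembled from amalgams and HNN extensions. Buchholtz, de Jong and Rijke [BdJR, Theorem 7.7] used it to prove $X_P\simeq BG$ for Higman's presentation.
* Cellular cohomology and homology were developed in [BF] and [LP].

### New results

Let $w(r)=a_1^{\varepsilon_1}\cdots a_l^{\varepsilon_l}$ and $g:G$. Put $g_i=g\,a_1^{\varepsilon_1}\cdots a_i^{\varepsilon_i}$ and
$$w(g,r)=e_1^{\varepsilon_1}\cdots e_l^{\varepsilon_l},\qquad e_i=\begin{cases}(g_{i-1},a_i)&\varepsilon_i=1,\\ (g_i,a_i)&\varepsilon_i=-1.\end{cases}\tag{1}$$
The *Fox map* $\partial:\mathbb Z[G\times R]\to\mathbb Z[G\times A]$ sends $(g,r)$ to $\sum_i\varepsilon_ie_i$. Its matrix over $\mathbb ZG$ consists of the Fox derivatives of the relators.

**Theorem A.** *For every presentation $P$, the following are equivalent.*

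1. *$X_P$ is a 1-type, that is, the canonical map $X_P\to BG$ is an equivalence.*
2. *$\pi_2(X_P)=0$.*
3. *The Fox map is injective.*

No assumption is made on the word problem of $G$.

In higher dimensions we consider *reduced complexes*, which have one 0-cell and pointed attaching maps (§4). Every connected finite CW complex is merely equivalent to one: collapse a spanning tree and point the finitely many attaching maps.

**Theorem B.** *Let $d\ge2$. Let $X$ be a reduced complex with finite sets of cells $A_1,\dots,A_d$, and suppose $G=\pi_1(X)$ has decidable equality. The following are equivalent.*

1. *The canonical map $X\to BG$ is an equivalence.*
2. *$\pi_k(X)=0$ for $2\le k\le d$.*
3. *The cellular chain complex of the universal cover,*
$$0\to\mathbb Z[G\times A_d]\to\dots\to\mathbb Z[G\times A_2]\to\mathbb Z[G\times A_1],$$
*is exact.*

Here $d$ is a variable of the theory, so this is a single theorem and not a schema. I do not know whether decidability can be dropped when $d\ge3$.

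To my knowledge both theorems are new. They replace sufficient conditions by a necessary and sufficient one. In §6 we recover the torus theorem and recognize all higher tori. We also treat a group that has no nontrivial splitting as an amalgam or HNN extension.

### The difficulty

For topological spaces these criteria are classical: the universal cover has trivial homotopy groups, so it is contractible by Whitehead's theorem. Whitehead's principle is not provable in our theory [HoTT, §8.8]. Nor can we repeat its usual proof. The cover has infinitely many cells even when $X$ is finite, and that proof chooses a nullhomotopy for each cell.

We instead build the nullhomotopies from finite combinatorial certificates, which can be found by search.

## 2. Tools

A map is *null* if it is equipped with a homotopy to a constant map. This is data; truncated existence is always marked by "merely". A nullhomotopy of a pointed map can be adjusted to a pointed one, so we do not distinguish the two.

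We freely use finite choice, the flattening lemma, interchange of colimits, the Puppe cofiber sequence, the van Kampen and Freudenthal theorems [HoTT], and Eilenberg–MacLane spaces [LF]. We also use three cited facts.

* **(F1)** Sequential colimits of sets are sets, and homotopy groups commute with sequential colimits [SDR].
* **(F2)** A pushout of sets is a 1-type [Wä]. Hence so is a homotopy coequalizer of sets.
* **(F3)** Reduced homology $\tilde H_n(T)=\operatorname{colim}_i\pi_{n+i}(T\wedge K(\mathbb Z,i))$ satisfies the suspension and exactness axioms [Gr]. If $T$ is $(n-1)$-connected and $n\ge1$, then naturally $\tilde H_n(T)\cong\pi_n(T)^{\mathrm{ab}}$ [CS].

Listed sets are closed under dependent sums, finite products, lists and decidable subsets.

**Lemma 1 (search).** *A family of listed sets, each merely inhabited, has a section.*

*Proof.* An inhabited decidable subset of $\mathbb N$ has a least element. The type of least elements is a proposition, so mere inhabitation suffices. ∎

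For a set $C$, let $W(C)$ be the set of words in the letters $c^{\pm1}$. Write $[w]\in\mathbb Z[C]$ for the class of a word. A function $m:B\to W(C)$ extends to words by substitution. It also induces a homomorphism $\mathbb Z[B]\to\mathbb Z[C]$, denoted by the same letter.

Let $S^k[C]=\Sigma^k(C_+)$, the wedge of $C$ copies of $S^k$. For $k\ge1$ we identify pointed maps $S^k[C]\to T$ with functions $x:C\to\Omega^kT$. Let $\iota$ correspond to the identity map. A word $w$ has a value $w(x):\Omega^kT$, obtained by concatenating and inverting loops. For $m:B\to W(C)$, define
$$S^k[m]:S^k[B]\to S^k[C],\qquad b\mapsto m(b)(\iota).$$

**Lemma 2.** *Let $k\ge1$.*

(a) *The composite $x\circ S^k[m]$ is $b\mapsto m(b)(x)$. Moreover $S^k[m']\circ S^k[m]=S^k[m'm]$ and $\Sigma S^k[m]=S^{k+1}[m]$.*

(b) *If $k\ge2$ and $C$ is listed, then from $[w]=[w']$ we can construct a path $w(x)=w'(x)$.*

(c) *For any set $C$, each element of $\Omega^kS^k[C]$ is merely of the form $w(\iota)$. The rule $w(\iota)\mapsto[w]$ gives $\pi_k(S^k[C])^{\mathrm{ab}}\cong\mathbb Z[C]$.*

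*Proof.* (a) For a pointed map $f$, the map $\Omega^kf$ preserves concatenation and inverses. By induction it preserves values of words. This gives the first two claims. For the third, take $f$ to be the unit $S^k[C]\to\Omega S^{k+1}[C]$, which carries $\iota$ to $\iota$.

(b) The group $\mathbb Z[C]$ is the quotient of $W(C)$ by two kinds of moves: inserting or deleting an inverse pair, and swapping adjacent letters. Chains of moves from $w$ to $w'$ form a merely inhabited listed set, so Lemma 1 selects one. Each move gives a path, by the groupoid laws or by Eckmann–Hilton.

(c) For $k=1$, van Kampen says that $\pi_1(S^1[C])$ is free on $C$. By Freudenthal, $\pi_k(S^k[C])\to\pi_{k+1}(S^{k+1}[C])$ is surjective. This proves the first claim by induction. Hence the homomorphism $\mathbb Z[C]\to\pi_k(S^k[C])^{\mathrm{ab}}$, $c\mapsto\iota(c)$, is surjective. The map $S^k[C]\to K(\mathbb Z[C],k)$ given by $c\mapsto c$ provides a left inverse. ∎

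## 3. Contracting the Cayley complex

### 3.1 Combinatorial 2-complexes

A *2-complex* $K$ consists of sets $V,E,F$ and functions
$$\mathrm{src},\mathrm{tgt}:E\to V,\qquad o:F\to V,\qquad w:F\to W(E),$$
such that $w(f)$ is a closed edge path at $o(f)$. A *morphism* is a triple of functions preserving this structure. Paths in $V,E,F$ are unique, and we suppress transport along them. Define $\partial:\mathbb Z[F]\to\mathbb Z[E]$ by $\partial f=[w(f)]$.

Let $\Gamma K$ be the homotopy coequalizer of $E\rightrightarrows V$. An edge path $p$ has a value $\langle p\rangle$, which is a path in $\Gamma K$. The *realization* $|K|$ is the pushout of
$$\Gamma K\xleftarrow{\ \alpha\ }F\times S^1\longrightarrow F,$$
where $\alpha(f,-)$ is the loop $\langle w(f)\rangle$ at $o(f)$. A morphism $\varphi:K\to L$ induces a map $\Gamma\varphi$ carrying $\langle p\rangle$ to $\langle\varphi p\rangle$. It therefore induces a map of spans, and so a map $|\varphi|:|K|\to|L|$.

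Collapsing first the vertices and then the edges gives maps of spans
$$(\Gamma K\leftarrow F\times S^1\to F)\longrightarrow(S^1[E]\xleftarrow{S^1[w]}S^1[F]\to1)\longrightarrow(1\leftarrow S^1[F]\to1).$$
Let $q_K:|K|\to S^2[F]$ be the induced map of pushouts. It exhibits $S^2[F]$ as the cofiber of $\Gamma K\to|K|$. It satisfies
$$q_L\circ|\varphi|=S^2[\varphi]\circ q_K,\qquad\qquad S^2[w]\circ q_K\ \text{ is null}.\tag{2}$$
The first statement holds because the composite map of spans is determined by its middle component $F\times S^1\to S^1[F]$, which is natural in $F$. The second follows from the Puppe sequence of $S^1[w]$, since $q_K$ factors through the cofiber of that map.

**Lemma 3.** *Let $K^0\to K^1\to\cdots$ be 2-complexes with compatible morphisms $\lambda^n:K^n\to K$. Suppose these exhibit $V,E,F$ as the colimits of $V^n,E^n,F^n$. Then $|K|\simeq\operatorname{colim}_n|K^n|$.*

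*Proof.* By interchange of colimits, $\operatorname{colim}\Gamma K^n$ is the coequalizer of two maps $E\to V$. They agree with $\mathrm{src}$ and $\mathrm{tgt}$ on representatives, hence everywhere, since $V$ is a set. Thus $\operatorname{colim}\Gamma K^n\simeq\Gamma K$, with cocone maps $\Gamma\lambda^n$. Under this equivalence, the colimit of the vertex inclusions is the vertex inclusion.

By interchange again, $\operatorname{colim}|K^n|$ is the pushout of $\Gamma K\xleftarrow{\alpha'}F\times S^1\to F$, where $\alpha'=\operatorname{colim}\alpha^n$. It remains to show $\alpha'=\alpha$.

Restricted to the base point of $S^1$, the map of sequences $(\alpha^n)$ is by construction the composite of maps of sequences $F^n\to V^n\to\Gamma K^n$. So $\alpha'(f,\mathrm{base})=o(f)$, and $\alpha'$ is given by a family of loops $\ell_f$ at $o(f)$.

By (F2), the type $\ell_f=\langle w(f)\rangle$ is a proposition. To prove it we may therefore assume $f=\lambda^n(f')$. Then $\ell_f$ is the image of $\langle w(f')\rangle$ under $\Gamma\lambda^n$, which is $\langle w(f)\rangle$. ∎

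### 3.2 Certificates

A *derivation* between two edge paths is a finite chain of edge paths. Each step inserts or deletes $ee^{-1}$, $e^{-1}e$, or a boundary $w(f)$, and the derivation records which edge or face is used.

Let $\varphi:K\to L$ be a morphism.

* A *combing* of $\varphi$ consists of a vertex $z$ of $L$, an edge path $\nu(v)$ from $z$ to $\varphi(v)$ for each $v:V_K$, and a derivation from $\nu(\mathrm{src}\,e)\,\varphi(e)$ to $\nu(\mathrm{tgt}\,e)$ for each $e:E_K$.
* A *splitting* of $\varphi$ is a function $s:E_K\to W(F_L)$ such that $s\partial=\varphi$ as maps $\mathbb Z[F_K]\to\mathbb Z[F_L]$.

**Lemma 4.**

(a) *Given a combing, the map $\Gamma K\to|L|$ is null. Hence $|\varphi|$ factors through $q_K$.*

(b) *A combing yields $s:E_K\to W(F_L)$ with $\partial s\partial=\partial\varphi$. If $\partial$ is injective for $L$, this $s$ is a splitting.*

(c) *Given a splitting, and if $F_L$ is listed, $q_L\circ|\varphi|$ is null.*

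*Proof.* (a) Use induction on $\Gamma K$. At a vertex $v$, take the path $\langle\nu(v)\rangle$. At an edge $e$ we need a path
$$\langle\nu(\mathrm{src}\,e)\rangle\cdot\langle\varphi e\rangle=\langle\nu(\mathrm{tgt}\,e)\rangle$$
in $|L|$. The derivation supplies it, one step at a time.

(b) Let $s(e)$ list the faces used in the derivation for $e$, with exponent $+1$ for a deletion and $-1$ for an insertion. Then
$$\partial s(e)=[\nu(\mathrm{src}\,e)]+\varphi(e)-[\nu(\mathrm{tgt}\,e)].$$
Sum this along the closed path $w(f)$. The $\nu$-terms cancel, leaving $\partial s\partial f=\varphi\partial f=\partial\varphi f$.

(c) Lemma 2(a,b) gives $S^2[\varphi]=S^2[s]\circ S^2[w]$. By (2), the map $q_L\circ|\varphi|=S^2[s]\circ S^2[w]\circ q_K$ is null. ∎

### 3.3 Finite stages

The *Cayley complex* $\mathcal C$ of $P$ has vertices $G$, edges $G\times A$ and faces $G\times R$. Its structure is
$$\mathrm{src}(g,a)=g,\qquad\mathrm{tgt}(g,a)=ga,\qquad o(g,r)=g,$$
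with $w(g,r)$ as in (1).

Edge paths starting at $1$ correspond to words in $A$. Two words are equal in $G$ exactly when they are merely connected by insertions and deletions of inverse pairs and relators. Hence:

**(C)** Every vertex of $\mathcal C$ is merely the end of an edge path from $1$. Any two such paths with the same end are merely connected by a derivation.

Equality in $G$ may be undecidable, so we cannot search among the cells of $\mathcal C$. We approximate $\mathcal C$ by finite complexes that record only the equalities proved so far.

A *formal cell* is a word $u:W(A)$, a pair $(u,a)$, or a pair $(u,r)$. The formulas above, with $u$ in place of $g$, define *boundary operations* $\mathrm{src},\mathrm{tgt},o,w$ on formal cells. Two formal cells are *congruent* if they name the same cell of $\mathcal C$. A *witness* of congruence is a chain of insertions and deletions connecting their words. Formal cells form a listed set, and so do witnessed congruences.

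A *stage* $S$ consists of:

* a finite set of formal cells, closed under the boundary operations;
* a decidable equivalence relation $\approx$ on it, with a witness of congruence for each related pair.

We require that the boundary operations respect $\approx$ and make the quotient a 2-complex $K_S$. This complex is finite and has a morphism to $\mathcal C$.

Stages form a listed set. Write $S\le S'$ for inclusion of cells and of relations. This condition is decidable and gives a morphism $K_S\to K_{S'}$.

**Lemma 5.** *Any finitely many formal cells and congruent pairs are merely contained in a stage.*

*Proof.* Close the set of cells under the boundary operations. Then generate $\approx$ in three steps.

1. On faces, use the given pairs.
2. On edges, use the given pairs and the corresponding boundary edges of related faces.
3. On vertices, use the given pairs, the corresponding endpoints of related edges, the origins of related faces, and the pairs needed to make each $w(u,r)$ a closed path at $u$.

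Each step generates an equivalence relation on a finite set from finitely many pairs, so it is decidable. All related pairs are congruent, because $\mathcal C$ is a 2-complex. Witnesses merely exist by finite choice. ∎

Call a sequence $S_0\le S_1\le\cdots$ *exhaustive* if:

* $S_0$ contains the empty word;
* $S_{n+1}$ contains the formal cell with code $n$, if there is one;
* $S_{n+1}$ contains and relates the two cells of the witnessed congruence with code $n$, if there is one.

Exhaustive sequences exist by Lemmas 5 and 1. For such a sequence, the maps from the colimits of the cell sets of $K_{S_n}$ to the cell sets of $\mathcal C$ are surjective and injective. By (F1) they are equivalences. In particular:

**(G)** The set $G$, pointed at $1$, is a sequential colimit of pointed finite sets.

**Proposition 6.** *If the Fox map is injective, then $|\mathcal C|$ is contractible.*

*Proof.* Let $S$ be a stage. By (C) and finite choice, $K_S\to\mathcal C$ merely has a combing. By Lemma 4(b) it then has a splitting. For each face $f$ of $K_S$, also choose a chain of moves, as in Lemma 2(b), proving $s\partial f=\varphi f$.

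These data mention finitely many cells of $\mathcal C$. Their validity is expressed by finitely many equations between cells. Choose formal names for these cells. By Lemma 5 there merely is a stage $S'\ge S$ that contains the names and in which all those equations hold modulo $\approx$. The same data then give a combing and a splitting of $K_S\to K_{S'}$. We may also require $S'$ to contain any given formal cell and any given congruent pair.

The triples $(S',\text{combing},\text{splitting})$ form a listed set, since $K_S$ and $K_{S'}$ are finite. By Lemma 1 and recursion, we obtain an exhaustive sequence in which every morphism $\varphi_n:K^n\to K^{n+1}$, where $K^n=K_{S_n}$, is *equipped* with a combing and a splitting.

By Lemma 4(a), $|\varphi_{n+1}|$ factors through $q_{K^{n+1}}$. By Lemma 4(c), $q_{K^{n+1}}\circ|\varphi_n|$ is null. So for every $n$ we have a nullhomotopy of $|K^n|\to|K^{n+2}|$. Passing to a subsequence does not change a sequential colimit, so Lemma 3 gives
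$$|\mathcal C|\simeq\operatorname{colim}\big(|K^0|\to1\to|K^2|\to1\to\cdots\big)\simeq\operatorname{colim}(1\to1\to\cdots)\simeq1.\qquad∎$$

The last step is the familiar argument for colimits of constant maps; compare [vD].

## 4. Covers and the proof of Theorem A

A *reduced complex* of dimension at most $d$ consists of:

* sets $A_k$ for $k\ge1$, empty for $k>d$;
* pointed types $X_k$, with $X_0=1$;
* pointed maps $a_k:S^k[A_{k+1}]\to X_k$, such that $X_{k+1}$ is the cofiber of $a_k$.

We put $X=X_d$. Thus $X_1=S^1[A_1]$, and $X_P$ is the case $d=2$, $a_1=S^1[w]$.

For $k\ge1$, let $q_k:X_k\to S^k[A_k]$ be the Puppe map. It is the cofiber of $X_{k-1}\to X_k$, and
$$\Sigma a_{k-1}\circ q_k\ \text{ is null.}\tag{3}$$
Put $b_k=q_k\circ a_k:S^k[A_{k+1}]\to S^k[A_k]$.

Let $\mathcal E:X\to\mathrm{Set}$ be a family of sets, and put $\mathcal E_*=\mathcal E(*)$. Let $Y_k=\sum_{x:X_k}\mathcal E(x)$, and let $Z_k$ be the cofiber of $\mathcal E_*=Y_0\to Y_k$. Put $Y=Y_d$ and $Z=Z_d$. The *universal* family is $\mathcal E(x)=\|{*}=x\|_0$, for which $\mathcal E_*=G=\pi_1(X)$.

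**Lemma 7.**

(a) *The types $Z_k$ form a reduced complex with cells $\mathcal E_*\times A_k$. This structure is a function of $\mathcal E$.*

(b) *Suppose $X_2=X_P$ and $\mathcal E$ is universal. Then $Y_1\to Y_2$ is $\Gamma\mathcal C\to|\mathcal C|$, and the map $b_1$ of $Z$ is $S^1[w]$ with $w$ as in (1).*

*Proof.* (a) Apply flattening to the pushout defining $X_{k+1}$, and trivialize $\mathcal E$ over the cone. This presents $Y_{k+1}$ as the pushout of
$$Y_k\longleftarrow\mathcal E_*\times S^k[A_{k+1}]\longrightarrow\mathcal E_*.$$
The right leg is the projection. Since $a_k$ is pointed, the left leg restricts on $\mathcal E_*\times\{*\}$ to $Y_0\to Y_k$. So this is a span under $\mathcal E_*$.

Take the cofibers of the three maps from $\mathcal E_*$. By interchange of colimits, $Z_{k+1}$ is the pushout of $Z_k\leftarrow S^k[\mathcal E_*\times A_{k+1}]\to1$.

(b) By van Kampen, $\pi_1(X)=\pi_1(X_2)$ is the presented group. Flattening over $X_1$ gives $Y_1=\Gamma\mathcal C$, where the edge $(g,a)$ is the lift of the loop $a$ starting at $g$. The cell $(g,r)$ is attached along the lift of $w(r)$ starting at $g$. By induction on the word, this lift is $\langle w(g,r)\rangle$. So $Y_2=|\mathcal C|$, and collapsing the vertices gives the formula for $b_1$. ∎

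From now on $\mathcal E$ is universal unless stated otherwise. We put $C_k=G\times A_k$, and $a_k,q_k,b_k$ denote the maps of $Z$. By Lemma 2(c), $b_k$ induces
$$\partial_{k+1}:\mathbb Z[C_{k+1}]\to\mathbb Z[C_k].$$
This defines the chain complex in Theorem B. For $X=X_P$, the map $\partial_2$ is the Fox map.

**Proposition 8.** *Suppose $X_2=X_P$, the sets $A_k$ are listed, and $\pi_k(X)=0$ for $2\le k\le d$. Then $\ker\partial_k=\operatorname{im}\partial_{k+1}$ for $2\le k\le d$.*

*Proof.* Homology commutes with sequential colimits, by (F1) and because smashing preserves them. A pointed finite set has homology only in degree $0$. By (G), the same holds for $G$ and for each $(C_k)_+$. Thus $S^k[C_k]$ has homology only in degree $k$, where it is $\mathbb Z[C_k]$.

We now run the usual cellular argument. By induction, $\tilde H_j(Z_k)=0$ for $j>k$. Hence each $\tilde H_k(q_k)$ is injective. For $k\ge2$, the long exact sequences give
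$$\operatorname{im}\tilde H_k(q_k)=\ker\tilde H_{k-1}(a_{k-1})=\ker\partial_k,\qquad\tilde H_k(Z)\cong\operatorname{coker}\tilde H_k(a_k).$$
Therefore $\tilde H_k(Z)\cong\ker\partial_k/\operatorname{im}\partial_{k+1}$.

The cover $Y$ is simply connected, and $\pi_k(Y)\cong\pi_k(X)$ for $k\ge2$. Whitehead's theorem for truncated types [HoTT, §8.8] shows that $\|Y\|_d$ is contractible. So $\tilde H_k(Y)=0$ for $2\le k\le d$, by (F3). The exact sequence
$$\tilde H_k(Y)\to\tilde H_k(Z)\to\tilde H_{k-1}(G)=0$$
gives $\tilde H_k(Z)=0$ in this range. ∎

If $Y$ is contractible, the fundamental theorem of identity types gives $({*}=x)\simeq\mathcal E(x)$, which is a set. Since $X$ is connected, we conclude:
$$\text{if $Y$ is contractible, then $X$ is a 1-type.}\tag{4}$$

**Proof of Theorem A.** The implication 1 ⇒ 2 is immediate, and 2 ⇒ 3 is Proposition 8 with $d=2$. For 3 ⇒ 1, Lemma 7(b) and Proposition 6 show that $Y$ is contractible. Apply (4). ∎

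## 5. Proof of Theorem B

All three conditions are propositions, so we may make finitely many choices. By Lemma 2(c), we may assume $X_2=X_P$ for a finite presentation $P$. Then 1 ⇒ 2 is immediate and 2 ⇒ 3 is Proposition 8.

Assume condition 3. By (4), it suffices to contract $Y$. Since $G$ has decidable equality, it is equivalent to the decidable set of words that have least code in their class. So $G$ and all the $C_k$ are listed, and each $\mathbb Z[C_k]$ has decidable equality.

**Step 1: the 1-skeleton.** By (C) and Lemma 1, the identity of $\mathcal C$ has a combing. By Lemmas 4 and 7(b), the map $Y_1\to Y$ is null, and we have $s_1:C_1\to W(C_2)$ with $\partial_2s_1\partial_2=\partial_2$.

The identity of $Y$ therefore factors through the cofiber $Y/Y_1\simeq Z/Z_1$. So it is a composite
$$Y\longrightarrow Z\xrightarrow{\ f\ }Y$$
in which $f|_{Z_1}$ is null. Point the target by $f(*)$.

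**Step 2: the maps $b_k$ are given by words.** We claim that for $1\le k\le d$ there merely are $m_{k+1}:C_{k+1}\to W(C_k)$ and a path $b_k=S^k[m_{k+1}]$. Applying Lemma 2(c) to each cell would take infinitely many choices. We use univalence instead.

Consider an arbitrary family of sets $\mathcal E'$ over $X$ and a point $e:\mathcal E'_*$. The group $G$ acts on $\mathcal E'_*$ on the right, by transport. For $u:W(G\times A_k)$, let $e\cdot u$ be the word obtained by replacing each letter $(h,\tau)$ by $(eh,\tau)$. Given words $(u_\sigma)_{\sigma:A_{k+1}}$, define the type
$$Q(\mathcal E',e)=\prod_{\sigma:A_{k+1}}\Big(b_k^{\mathcal E'}(e,\sigma)=(e\cdot u_\sigma)(\iota)\Big).$$
Here $b_k^{\mathcal E'}$ belongs to the complex that Lemma 7(a) assigns to $\mathcal E'$.

Since $A_{k+1}$ is finite, Lemma 2(c) merely provides words $u_\sigma$ and an element of $Q(\mathcal E,1)$.

Left multiplication by $g:G$ is an automorphism of the universal family that sends $1$ to $g$. By univalence it gives a path $(\mathcal E,1)=(\mathcal E,g)$, as a function of $g$. Transport along these paths gives an element of $\prod_gQ(\mathcal E,g)$. This proves the claim, with $m_{k+1}(g,\sigma)=g\cdot u_\sigma$.

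Fix these data for the finitely many values of $k$. Note that $m_k$ induces $\partial_k$.

**Step 3: a chain contraction.** For $k=2,\dots,d$ we construct $s_k:C_k\to W(C_{k+1})$ with
$$s_{k-1}\partial_k+\partial_{k+1}s_k=\mathrm{id}\quad\text{on }\mathbb Z[C_k].\tag{5}$$
Suppose $\partial_ks_{k-1}\partial_k=\partial_k$, as holds for $k=2$ by Step 1. For $c:C_k$, the element $c-s_{k-1}\partial_kc$ lies in $\ker\partial_k=\operatorname{im}\partial_{k+1}$. So the words $u$ with $\partial_{k+1}[u]=c-s_{k-1}\partial_kc$ form a merely inhabited listed set. Lemma 1 selects $s_k(c)$ from it.

Composing (5) with $\partial_{k+1}$ gives $\partial_{k+1}s_k\partial_{k+1}=\partial_{k+1}$, so the recursion continues.

**Step 4: induction over the skeleta.** Let $2\le k\le d$, and suppose $f|_{Z_{k-1}}$ is null. Then $f|_{Z_k}=x\circ q_k$ for some pointed map $x:S^k[C_k]\to Y$.

Since $f|_{Z_k}$ extends over $Z_{k+1}$, the map
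$$x\circ S^k[m_{k+1}]=x\circ b_k=f|_{Z_k}\circ a_k$$
is null. So we have paths $m_{k+1}(c')(x)=\mathrm{refl}$ for all $c':C_{k+1}$.

By (5), the one-letter word $c$ has the same class as the concatenation
$$(s_{k-1}m_k)(c)\cdot(m_{k+1}s_k)(c).$$
Evaluate both words at $x$ and apply Lemma 2(b). The second factor evaluates to $\mathrm{refl}$. We obtain $x(c)=(s_{k-1}m_k)(c)(x)$ for all $c$. By Lemma 2(a),
$$x=x\circ S^k[s_{k-1}]\circ S^k[m_k]=x\circ S^k[s_{k-1}]\circ\Sigma q_{k-1}\circ\Sigma a_{k-1}.$$
By (3), the map $f|_{Z_k}=x\circ q_k$ is null.

By induction, $f$ is null on $Z_d=Z$. Hence the identity of $Y$ is null, and $Y$ is contractible. ∎

## 6. Applications

### 6.1 The torus and other surfaces

Suppose $P$ has one relator, in which some generator $a$ occurs exactly twice. The $a$-component of the Fox map is then $y\mapsto y(\pm u\pm v)$ on $\mathbb ZG$, for some $u,v:G$.

Suppose also that a homomorphism $\chi:G\to\mathbb Z$ has $\delta=\chi(v)-\chi(u)>0$. Grade $\mathbb ZG$ by $\chi$. If $y(\pm u\pm v)=0$, the homogeneous components of $y$ satisfy $y_jv=\pm y_{j+\delta}u$. They vanish for large $j$, hence for all $j$. So Theorem A gives $X_P\simeq BG$. This applies in two standard cases.

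* For $[a_1,b_1]\cdots[a_n,b_n]$ with $n\ge1$, take $u=1$ and $v=a_1b_1a_1^{-1}$. Let $\chi$ be the exponent sum of $b_1$.
* For $a_1^2\cdots a_n^2$ with $n\ge2$, take $u=1$ and $v=a_1$. Let $\chi$ be the exponent sum of $a_1$ minus that of $a_2$.

The first case with $n=1$ is Sojakova's theorem: $T^2\simeq B\mathbb Z^2\simeq S^1\times S^1$. These surfaces are also accessible through Wärn's theorem.

### 6.2 Higher tori

**Corollary 9.** *For every $n:\mathbb N$, a finite reduced complex $X$ with $\pi_1(X)\cong\mathbb Z^n$ is equivalent to $(S^1)^n$ if and only if condition 3 of Theorem B holds. In particular, it is equivalent to $(S^1)^n$ if its chain complex agrees with the Koszul complex of $t_1-1,\dots,t_n-1$ in positive degrees.*

*Proof.* The group $\mathbb Z^n$ has decidable equality, and $B\mathbb Z^n\simeq(S^1)^n$. So Theorem B gives the first claim. The Koszul complex is the tensor product of $n$ copies of $\mathbb Z[t^{\pm1}]\xrightarrow{t-1}\mathbb Z[t^{\pm1}]$. Each copy is chain homotopy equivalent to $\mathbb Z$ as a complex of abelian groups, and hence so is the product. ∎

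Thus a proposed $n$-torus can be verified from its fundamental group and incidence matrices, whatever path algebra is used to write its higher constructors.

### 6.3 Groups that do not split

Let $I$ be a finite set. Let $T\subseteq I^3$ be decidable, closed under cyclic rotation, and free of triples $(x,x,x)$. Assume that:

* a triple in $T$ is determined by its first two entries;
* for $x\ne y$, there is exactly one $k$ such that both $(k,x)$ and $(k,y)$ begin triples in $T$.

Let $P_T$ have generators $a_x$ for $x:I$, and one relator $a_xa_ya_z$ for each rotation class in $T$. The triangle presentations of [CMSZ] that have no constant triples are of this form.

**Theorem 10.** *$X_{P_T}\simeq BG$.*

*Proof.* We construct a left inverse of the Fox map. We use the normal forms of [CMSZ] and Squier's method of critical pairs [Sq].

Write $b_x=a_x^{-1}$. Let $[g;x,y,z]$ be the face of $\mathcal C$ whose boundary reads $a_xa_ya_z$ from $g$. Thus $[g;x,y,z]=[ga_x;y,z,x]$.

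We rewrite words by the rules below. Applying a rule after a prefix with value $g:G$ has the indicated *weight* in $\mathbb Z[G\times R]$.

| Rule | Condition | Weight |
|---|---|---|
| $a_xb_x\to1$ and $b_xa_x\to1$ | none | $0$ |
| $a_xa_y\to b_z$ | $(x,y,z)\in T$ | $[g;x,y,z]$ |
| $b_yb_x\to a_z$ | $(x,y,z)\in T$ | $-[g;z,x,y]$ |
| $b_xa_y\to a_pb_t$ | $x\ne y$ and $(k,x,p),(k,y,t)\in T$ | $[gb_x;y,t,k]-[gb_x;x,p,k]$ |

The rules preserve values in $G$. Rewriting terminates: each step either shortens the word, or keeps its length and lowers the number of pairs in which a $b$ precedes an $a$.

We check that any two reductions of a word can be continued to a common word with equal total weights. Disjoint reductions commute, so only overlaps of length three matter. Reversing edge paths preserves the rules and negates the weights. This reduces the eight letter patterns to four. In each case, let $g$ be the value of the prefix.

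1. **$a_xa_ya_v$, with $(x,y,z),(y,v,u)\in T$.** Put $h=ga_x$. Reducing on the left gives $b_za_v$, with weight $[h;y,z,x]$. Reducing on the right gives $a_xb_u$, with weight $[h;y,v,u]$.
   * If $z=v$, then $u=x$. Both words cancel and the weights agree.
   * Otherwise $b_za_v\to a_xb_u$, with weight $[h;y,v,u]-[h;y,z,x]$.

2. **$a_xa_yb_y$, with $(x,y,z)\in T$.** The right reduction gives $a_x$, with weight $0$. The left gives $b_zb_y\to a_x$, with total weight $[g;x,y,z]-[g;x,y,z]=0$.

3. **$a_xb_xa_y$.** The left reduction gives $a_y$, with weight $0$. If $x=y$, so does the right. Otherwise the right gives $a_xa_pb_t\to b_kb_t\to a_y$, with total weight
$$\big([g;y,t,k]-[g;x,p,k]\big)+[g;x,p,k]-[g;y,t,k]=0.$$

4. **$b_xa_ya_v$, with $(y,v,u)\in T$.** Put $h=gb_x$. The right reduction gives $b_xb_u$, with weight $[h;y,v,u]$. If $x=y$, this word reduces to $a_v$ with weight $-[h;y,v,u]$, matching the left reduction. If $x\ne y$, the left reduction gives $a_pb_ta_v$, with weight $[h;y,t,k]-[h;x,p,k]$. There are two subcases.
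   * If $t=v$, then $k=u$ and the left word cancels to $a_p$. On the right, $b_xb_u\to a_p$ has weight $-[h;x,p,k]$. The totals agree.
   * If $t\ne v$, continue on the left with $a_pb_ta_v\to a_pa_kb_u\to b_xb_u$. These steps have weights $[h;y,v,u]-[h;y,t,k]$ and $[h;x,p,k]$. The total is $[h;y,v,u]$, as required.

By well-founded induction, as in Newman's lemma, every word $U$ has a unique normal form. All reductions of $U$ to its normal form have the same total weight $\omega(U)$.

Relators and inverse pairs reduce to the empty word. So the normal form depends only on the value $g:G$; call it $\nu(g)$. Define a homomorphism $s$ by $s(g,x)=\omega(\nu(g)a_x)$.

Now reduce $\nu(g)a_xa_ya_z$ in two ways. Normalizing successive prefixes has total weight $s\partial[g;x,y,z]$. Using $a_xa_ya_z\to b_za_z\to1$ has total weight $[g;x,y,z]$. Hence $s\partial=\mathrm{id}$, and Theorem A applies. ∎

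**Example.** Take $I=\mathbb Z/7$, and let $T$ consist of the rotations of the triples $(i,i+1,i+3)$. Then $(k,x)$ begins a triple exactly when $x-k\in\{1,2,4\}$, and that triple is unique. Every nonzero residue is uniquely a difference of two elements of $\{1,2,4\}$, so the hypotheses hold. Therefore the higher inductive type
$$*,\qquad a_i:*=*,\qquad r_i:a_i\cdot a_{i+1}\cdot a_{i+3}=\mathrm{refl}\qquad(i:\mathbb Z/7)$$
is a 1-type.

Its group is an $\tilde A_2$-group. Classically it has property (T) [CMS], so it is not a nontrivial amalgam or an HNN extension [Wat]. Its classifying type therefore cannot be assembled from classifying types of proper subgroups by Wärn's theorem.

### 6.4 Importing classical results

**Corollary 11.** *Let $P$ be an explicitly given finite presentation.*

(a) *If Peano arithmetic proves that its Fox map is injective, then homotopy type theory proves $X_P\simeq BG$.*

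(b) *If ZFC proves that its topological presentation complex is aspherical, then homotopy type theory with excluded middle, but without choice, proves $X_P\simeq BG$.*

*Proof.* An element of $\mathbb Z[G\times R]$ or $\mathbb Z[G\times A]$ is named by a word in formal cells. It is zero exactly when there merely is a finite certificate reducing that word to the empty word, using the moves of Lemma 2(b) and witnessed congruences. Checking a certificate is primitive recursive. So injectivity is a $\Pi^0_2$ sentence: for every $z$ and every certificate of $\partial z=0$, there is a certificate of $z=0$.

(a) Peano arithmetic is $\Pi^0_2$-conservative over Heyting arithmetic [Fr], which is interpreted in the type $\mathbb N$. Apply Theorem A.

(b) Classically, the kernel of the Fox map is $\pi_2$ of the presentation complex. So ZFC proves the sentence. Since the sentence is arithmetical, ZF proves it too, by Gödel's constructible universe.

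Under excluded middle, the cumulative hierarchy of [HoTT, §10.5] is a model of ZF whose natural numbers are $\mathbb N$. The argument there needs choice only to obtain excluded middle and to verify choice in the model. So the sentence holds in type theory, and Theorem A applies. ∎
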